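\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\W}{\mathcal{W}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Optimal rates for $G$--expectations]{Optimal convergence exponents of numerical schemes for $G$--expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinsky proved that his discrete time scheme for $G$--expectations of path dependent payoffs has error $O(n^{\epsilon-1/8})$. We find the optimal exponent for every admissible law of the driving noise. If the moments of this law first differ from the Gaussian ones in degree $j$, the exponent is $\frac12-\frac1{2+(j-2)2^{j-1}}$. For nondegenerate volatility it rises to $\frac12-\frac1{2+(j-2)2^{j}}$. The error estimates hold in all dimensions. The first exponent is optimal in every dimension $d\ge3$, and the second in every dimension $d\ge2$.
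\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
The subject of this paper is the speed at which discrete time schemes converge to Peng's $G$--expectation \cite{P}. By \cite{DHP}, the $G$--expectation of a payoff is the supremum of its means over all laws under which the canonical process $B$ is a martingale with $d\langle B\rangle/dt$ in a given compact convex set $\D$. In finance this is a super--hedging price under volatility uncertainty. We treat payoffs $F(B,\langle B\rangle)$ which depend on the whole path and are locally Lipschitz in the uniform norm.

Convergence of discrete time analogs was established by Dolinsky, Nutz and Soner \cite{DNS}. Dolinsky \cite{D} studied a scheme with $n$ steps, driven by i.i.d.\ vectors with a law $\nu$. He proved the error bound $O(n^{\epsilon-1/8})$, and $O(n^{-1/8})$ for bounded $F$. Tan \cite{T} obtained the same exponent for a related scheme, and we know of no better published estimate in the setting of \cite{D}.

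Faster rates are available for neighbouring problems. For functions of the terminal value, Krylov \cite{K} obtained the exponent $1/6$, and $1/4$ when third moments vanish; see also \cite{HL}. Song \cite{So} recently reached $n^{-1/2}\log n$ for such functions in the nondegenerate one dimensional case. For piecewise constant controls with Brownian noise, the exponent $1/4$ is proved in \cite{JPR} for Markovian problems, and in \cite{LT} for path dependent mean field problems with uncontrolled volatility.

We show that for path dependent payoffs the optimal exponent is determined by the first degree in which the moments of $\nu$ are not Gaussian. Under the assumptions of \cite{D} it is $4/9$ for coin tossing, $32/65$ for the Gauss--Hermite trinomial law, and never less than $1/3$. For nondegenerate $\D$ these numbers become $8/17$, $64/129$ and $2/5$. Only the Gaussian law has exponent $1/2$. This differs from the situation without uncertainty, where the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} gives $n^{-1/2}\log n$ regardless of the higher moments.

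As in Sakhanenko \cite{Sa} and in \cite{D}, we smooth two processes and couple them step by step in total variation. In those papers the smoothing density is fixed. Here it is an adapted process, which absorbs the mismatch of the moments. The main difficulty is to keep this density positive when the volatility is degenerate and its range keeps moving. Some ingredients have relatives elsewhere. Polynomial perturbations of densities are used for coupling by Davie and Flint (see \cite{Fl}), our linear feedback resembles the self--balancing walk of \cite{ALS}, and our sum over scales resembles multilevel Monte Carlo \cite{G}.

Section \ref{sec2} contains the setup and the two theorems. Section \ref{sec3} gives the coupling, and Section \ref{sec4} constructs the smoothing densities that it requires. Both theorems are proved in Section \ref{sec5}.

\section{Preliminaries and main results}\label{sec2}
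We write $|\cdot|$ for the Euclidean norm of a vector or tensor and for the operator norm on the space $\mathbb S^d$ of symmetric matrices. The uniform norm of a path is $\|\cdot\|$. For a symmetric matrix $X$ put $X[\xi]=\xi^\top X\xi$. Inequalities between such matrices refer to these quadratic forms.

Let $\D\subset\mathbb S^d$ be a nonempty compact convex set of nonnegative definite matrices, and let $\sqrt\D=\{\sqrt a:a\in\D\}$. Let $\Omega=C([0,1];\R^d)$. The payoff $F:\Omega\times C([0,1];\mathbb S^d)\to\R$ is assumed to satisfy, for some constant $L_F$,
\begin{equation}\label{F}
|F(z)-F(z')|\le L_F\,e^{L_F(\|z\|+\|z'\|)}\|z-z'\|.
\end{equation}
Let $\mathcal P_\D$ be the set of laws on $\Omega$ under which $B$ is a martingale with $B_0=0$ and with absolutely continuous quadratic variation satisfying $d\langle B\rangle/dt\in\D$. The $G$--expectation is
\[
V=V(F)=\sup_{P\in\mathcal P_\D}E_PF(B,\langle B\rangle).
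\]

Let $\nu$ be a law on $\R^d$ with mean zero and identity covariance, such that $\psi_\nu(y)=\int e^{y\cdot x}\nu(dx)$ is finite for all $y$. Let $Y_1,\dots,Y_n$ be i.i.d.\ with law $\nu$. A \emph{control} is a sequence $\sigma_0,\dots,\sigma_{n-1}$ with values in $\sqrt\D$, where $\sigma_k$ is a Borel function of $Y_1,\dots,Y_k$. It defines
\begin{equation}\label{M}
M_k=\frac1{\sqrt n}\sum_{i<k}\sigma_iY_{i+1},\qquad
\langle M\rangle_k=\frac1n\sum_{i<k}\sigma_i^2 .
\end{equation}
With $\W$ denoting linear interpolation on the grid $\{k/n\}$, the scheme of \cite{D} is
\[
V^\nu_n=V_n^\nu(F)=\sup_\sigma\E F\big(\W(M,\langle M\rangle)\big).
\]
We use two basic facts from \cite{D}.
\begin{itemize}
\item[(A)] The value $V_n^\nu$ is given by backward dynamic programming \cite[Section 2]{D}. Hence it does not increase if $\sigma$ is allowed to be adapted to any filtration $(\mathcal G_k)$ for which $Y_{k+1}$ is $\mathcal G_{k+1}$--measurable and independent of $\mathcal G_k$.
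\item[(B)] For each $t>0$, the quantities $E_Pe^{t\|B\|}$ and $\E e^{t\max_k|M_k|}$ are bounded uniformly in $P\in\mathcal P_\D$, in $n$, and in the controls from (A) \cite[Lemma 4.3]{D}.
\end{itemize}

Let $\nu_g=N(0,I)$. Define $j=j(\nu)\ge3$ as the least degree of a monomial whose integrals under $\nu$ and $\nu_g$ differ. Thus $j=\infty$ only for $\nu=\nu_g$. Set
\[
\alpha_j=\frac12-\frac1{2+(j-2)2^{j-1}},\qquad
\alpha_j^*=\frac12-\frac1{2+(j-2)2^{j}},\qquad
\alpha_\infty=\alpha^*_\infty=\frac12 .
\]
The larger exponent will apply under the condition
\begin{equation}\label{E}
\text{there is $c_\D>0$ such that } a\ge c_\D|a|I\text{ for all }a\in\D.
\end{equation}
It holds if all elements of $\D$ are positive definite, and it always holds if $d=1$.

\begin{thm}\label{thm1}
For every $\epsilon>0$ there is a constant $C=C(\epsilon,\nu,\D,L_F)$ such that
\[
|V_n^\nu-V|\le Cn^{\epsilon-\alpha_j},\qquad n\in\mathbb N.
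\]
If \eqref{E} holds, then $\alpha_j$ can be replaced by $\alpha_j^*$.
\end{thm}

\begin{thm}\label{thm2}
Let $\nu\ne\nu_g$ be any law as above.

{\rm i.} If $d\ge3$, there is a set $\D$ such that for every $\epsilon>0$ some bounded Lipschitz payoff $F$, depending on $B$ only, satisfies
\[
\limsup_{n\to\infty}n^{\alpha_j+\epsilon}|V_n^\nu-V|=\infty .
\]

{\rm ii.} If $d\ge2$, the same holds with $\alpha_j^*$ in place of $\alpha_j$, for a set $\D$ of positive definite matrices.
\end{thm}

For example, independent symmetric signs have $j=4$. Independent coordinates with values $-\sqrt3,0,\sqrt3$ and weights $\frac16,\frac23,\frac16$ have $j=6$. The first exponents are
\[
\begin{array}{c|cccc}
j&3&4&5&6\\ \hline
\alpha_j&1/3&4/9&12/25&32/65\\
\alpha_j^*&2/5&8/17&24/49&64/129
\end{array}
\]

\begin{rem}\label{rem}
The proof also shows that the law in $\mathcal P_\D$ built in \cite{D} from an optimal control of the Gaussian scheme attains $V$ up to $O(n^{\epsilon-1/2})$.
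\end{rem}

\begin{rem}
Theorem \ref{thm2} concerns the worst case over $\D$ and $F$. We do not decide whether $\alpha_j^*$ is optimal for $d=1$, whether $\alpha_j$ is optimal for $d=2$, or whether the factor $n^\epsilon$ can be removed.
\end{rem}

\section{The main tool}\label{sec3}
From now on $\delta>0$ is small and fixed, $n$ is large, and
\[
K=n^\delta .
\]
In proving Theorem \ref{thm1} we may assume $F(0)=0$. Constants $C$, and the meaning of ``$n$ is large'', depend only on $\delta,\nu,\D,L_F$. A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$, with the same uniformity. We write $\Delta Z_k=Z_{k+1}-Z_k$ and $\E_k=\E(\cdot\,|\mathcal F_k)$.

Let $\Al$ be the Banach algebra of real power series $f(\xi)=\sum_\m f_\m\xi^\m$ in $d$ variables with norm $\|f\|_\Al=\sum_\m|f_\m|$. For an $\Al$--valued process put
\[
\tn f=\sum_\m\max_k\|f_{k,\m}\|_{L^\infty}.
\]
This norm is also complete and submultiplicative. For vectors of processes we add the norms of the components.

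In this section $\mathcal F_k=\sigma(\omega_1,\dots,\omega_k)$, where the $\omega_k$ are random elements of Polish spaces. Let $S$ be an adapted process which is either of the form \eqref{M}, with noise $\nu$ or $\nu_g$, or equal to $(B_{k/n})$ under some $P\in\mathcal P_\D$. Let $\sigma$ be adapted with values in $\sqrt\D$, and put
\[
Q_k=\frac1n\sum_{i<k}\sigma_i^2,\qquad \Phi=F(\W(S,Q)).
\]
Fix a target law $\mu'\in\{\nu,\nu_g\}$. For $0<h\le1$, the \emph{defect} of an adapted $\Al$--valued process $c$ is
\[
\mathcal D_h(c)=\sum_{k<n}\E\Big\|\E_k\big(c_{k+1}(\xi)e^{h\sqrt n\,\xi\cdot\Delta S_k}\big)-c_k(\xi)\psi_{\mu'}(h\sigma_k\xi)\Big\|_\Al .
\]

\begin{lem}\label{couple}
There is $\eta=\eta(d,\delta)\in(0,1/2]$ with the following property. If $c_0=1$, $\tn{c-1}\le\eta$ and $\mathcal D_h(c)\le n^{-2}$, then
\[
\E\big(c_n(0)\Phi\big)\le V_n^{\mu'}+\frac{CK}{h\sqrt n}.
\]
\end{lem}

\begin{proof}
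Let $\varphi=\varphi_1*\varphi_2$. Here $\varphi_1$ is the probability density proportional to $(1+|x|^2)^{-p}$, and $\varphi_2$ is a Schwartz probability density whose Fourier transform is supported in $[-1/2,1/2]^d$. The functions $\xi^\m\hat\varphi_2(\xi)$ form a bounded subset of the Schwartz space, hence so do the $\partial^\m\varphi_2$. It follows that $\varphi$ is comparable to $\varphi_1$, and that $|\partial^\m\varphi|\le C_0\varphi$ with one constant $C_0\ge1$ for all $\m$. We take $p$ so large that $\int_{|x|>K}\varphi\le Cn^{-3}$, and set $\eta=1/(2C_0)$.

For $f\in\Al$ let $\mathcal Tf=\sum_\m f_\m(-\partial)^\m\varphi$. Then
\[
|\mathcal Tf|\le C_0\|f\|_\Al\,\varphi,\qquad \int\mathcal Tf=f(0),\qquad
\mathcal T(e^{y\cdot\xi}f)=(\mathcal Tf)(\cdot-y),
\]
the last by Taylor's formula. Put $\bar S=h\sqrt nS$ and
\begin{gather*}
\pi_k(x)=(\mathcal Tc_k)(x-\bar S_k),\\
p_k(x)=\int\pi_k(x-h\sigma_ky)\mu'(dy),\qquad p_k'(x)=\E_k\pi_{k+1}(x).
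\end{gather*}
The assumptions give
\begin{equation}\label{pi}
\tfrac12\le\frac{\pi_k(x)}{\varphi(x-\bar S_k)}\le\tfrac32,\qquad
\sum_{k<n}\E\|p_k-p_k'\|_{L^1}\le C_0n^{-2}.
\end{equation}

On a new probability space we build a chain $(\omega_1,\dots,\omega_k,X_k)$ which may be killed. Let $X_0$ have density $\varphi$. If the chain is alive at time $k$, draw an independent $Y_{k+1}'$ with law $\mu'$ and set $X_{k+1}=X_k+h\sigma_kY'_{k+1}$. Then draw $\omega_{k+1}$ from the sub--probability measure
\[
\frac{\pi_{k+1}(X_{k+1})}{\max(p_k,p_k')(X_{k+1})}\,\PP(d\omega_{k+1}|\omega_1,\dots,\omega_k),
\]
and kill the chain with the remaining probability. After killing, continue $X$ with a constant control. By (A), the process $M'=(X-X_0)/(h\sqrt n)$ has expected payoff at most $V_n^{\mu'}$.

Let $\tilde\Pi_k$ be the law of the chain at time $k$ restricted to survival, and let $\Pi_k=\pi_k(x)\,dx\,d\PP$. The transition kernel maps $\Pi_k$ to $\min(1,p_k/p_k')\Pi_{k+1}$. Since $\tilde\Pi_0=\Pi_0$, induction gives $\tilde\Pi_k\le\Pi_k$. At step $k$ the mass of $\Pi_k-\tilde\Pi_k$ increases by at most $\E\|p_k-p_k'\|_{L^1}$, and the mass of $\Pi_k$ changes by at most the same amount.

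Let $\mathcal E$ be the event that the chain survives and $\max_k|X_k-\bar S_k|\le K$. By the preceding paragraph and \eqref{pi}, the complement of $\mathcal E$ has probability $O(n^{-2})$. Moreover, the law of $(\omega_1,\dots,\omega_n)$ on $\mathcal E$ is dominated by $c_n(0)\PP\le2\PP$, and falls short of $c_n(0)\PP$ by a mass $O(n^{-2})$. On $\mathcal E$ we have $\langle M'\rangle=Q$ and $\max_k|M'_k-S_k|\le2K/(h\sqrt n)$. By \eqref{F}, (B) and the Cauchy--Schwarz inequality, the integrals of the two payoffs over $\mathcal E$ differ by at most $CK/(h\sqrt n)$, and the two omitted masses contribute $O(n^{-1})$.
\end{proof}

\section{Auxiliary lemmas}\label{sec4}
We now construct the process $c$. Assume $j<\infty$ and let $\{\mu,\mu'\}=\{\nu,\nu_g\}$. Let $S$ be the martingale \eqref{M} for an arbitrary control $\sigma$ and noise $Y_k$ with law $\mu$, and take $\omega_k=Y_k$. To treat both exponents together, let $\rho=1$ in the general case and $\rho=0$ when \eqref{E} is assumed. Put
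\begin{equation}\label{par}
\theta_r=2^{\rho-r},\qquad\theta=\theta_j,\qquad q=2+\frac{j-2}\theta,\qquad\alpha=\frac12-\frac1q.
\end{equation}
Thus $\alpha=\alpha_j$ for $\rho=1$ and $\alpha=\alpha_j^*$ for $\rho=0$. Fix $h\in[n^{-1/2},1/K]$ and set
\[
N=nh^2,\qquad s_k=h\sigma_k,\qquad a_k=s_k^2 .
\]
Let $\bar Y_k$ be $Y_k1_{\{|Y_k|\le\sqrt K\}}$ minus its mean. Then $|\bar Y_k|\le2\sqrt K$, the covariance of $\bar Y_k$ is at most $I$, and $\|Y_k-\bar Y_k\|_{L^2}$ is negligible.

We identify a homogeneous polynomial in $\xi$ of degree $i\ge1$ with a symmetric tensor, and write this tensor as a $d\times d^{i-1}$ matrix. An \emph{integrand of degree $i$} is an adapted process $\beta_k=(\beta_{k,1},\dots,\beta_{k,d})$ of homogeneous polynomials of degree $i$. We put $\beta_k\beta_k^\top=\sum_l\beta_{k,l}\beta_{k,l}^\top$.

Let $0<\lambda\le1/K$. We call $\beta$ \emph{$\lambda$--admissible} if $|\beta_k|\le\sqrt\lambda|s_k|$ and there is an adapted process $A_k\in\mathbb S^d$ with $\frac12I\le A_k\le2I$, $|\Delta A_k|\le1/K$ and
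\begin{equation}\label{adm}
\E_k\Delta A_k+\tfrac12\lambda a_k\ge K\big(\beta_k\beta_k^\top+\E_k(\Delta A_k)^2\big).
\end{equation}
The process $A$ accounts for noise in directions where the current volatility is too small. The next lemma keeps the integral of $\beta$ bounded at the cost of an integrand of lower degree. In doing so it squares $\lambda$, which is the origin of the powers of two in our exponents.

\begin{lem}\label{step}
Let $\rho<i<j$ and let $\beta$ be $\lambda$--admissible of degree $i$. There are adapted homogeneous polynomials $c_k$ of degree $i$, with $c_0=0$ and $|c_k|\le K$, and an integrand $\beta'$ of degree $i-1$, such that outside an event of negligible probability
\begin{equation}\label{rec}
\Delta c_k=\beta_k\cdot\bar Y_{k+1}-\beta_k'\cdot s_k\xi,\qquad k<n.
\end{equation}
Moreover $|\beta_k'|\le K\lambda|s_k|$, and if $i\ge2$ then $\beta'/K$ is $\lambda^2$--admissible.
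\end{lem}

\begin{proof}
We prescribe $\beta'$ as a function of $c$ and use \eqref{rec} to define $c$ up to a stopping time $\tau$. For $k\ge\tau$ we put $c_k=c_\tau$ and $\beta_k'=0$. Write $Z=\beta_k\cdot\bar Y_{k+1}$ and $b=\lambda a_k$. Then $\E_kZ=0$ and $|Z|+|b|\le C/K$.

Suppose first that $i=1$, so that \eqref{E} holds. Take $\beta_k'=\lambda s_kc_k$, and let $\tau$ be the first time that $|c_k|>\sqrt K$. For $k<\tau$ we have $c_{k+1}=(I-b)c_k+Z$ and $\E_k|Z|^2\le|b|$. For even $p$, Taylor's formula gives
\[
\E_k|c_{k+1}|^p\le(1-c_\D|b|)|c_k|^p+C_p|b|(|c_k|^{p-2}+1)\le|c_k|^p+C_p' .
\]
Hence $\PP(\tau\le n)\le C_p'nK^{-p/2}$, which settles this case.

Now let $i\ge2$. Define
\[
\beta_k'=\lambda s_kA_k^{-1}\nabla c_k,\qquad
\Gamma_k=c_k(A_k^{-1})^{\otimes(i-1)}c_k^\top\in\mathbb S^d,
\]
and let $\tau$ be the first time that $\Gamma_k\le K^{-1/4}A_k$ fails. Up to and including time $\tau$ we have $|c_k|^2+|\Gamma_k|\le CK^{-1/4}$. This gives the stated bounds on $|c|$ and $|\beta'|$.

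\smallskip\emph{Step 1: the increments of $\Gamma$.}
Fix $k<\tau$. We drop the index $k$ and mark time $k+1$ by a plus sign. Our definitions are unchanged if one invertible matrix is applied to every index of $c,Z,A,b,\Gamma$. Applying $A_k^{-1/2}$, which changes norms by bounded factors, we may assume $A=I$ in all one step computations.

For $X\in\mathbb S^d$, let $X^\#$ be the operator on $(\R^d)^{\otimes(i-1)}$ obtained by letting $X$ act on one factor and summing over the factors. Then \eqref{rec} reads
\[
c_+=c-bc-cb^\#+Z.
\]
Put $H=\Delta A$, $\gamma=\E_kH+b$ and $J=c\gamma^\#c^\top$. By \eqref{adm},
\begin{equation}\label{gam}
0\le b\le2\gamma,\qquad\E_k(ZZ^\top+H^2)\le\frac CK\gamma,\qquad
\E_kZ^\top Z\le\frac CK\gamma^\# .
\end{equation}
The last inequality is where $i\ge2$ is needed. To see it, write $u=\sum_lu_l\otimes e_l$, where $(e_l)$ is an orthonormal basis of $(\R^d)^{\otimes(i-2)}$. The symmetry of the tensor $Z$ gives $|Z(u_l\otimes e_l)|\le|Z^\top u_l|$, and so $|Zu|^2\le C(ZZ^\top)^\#[u]$.

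Let $\Xi=((I+H)^{-1})^{\otimes(i-1)}$. Diagonalizing $H$ shows that
\[
\Xi\le I-H^\#+C(H^2)^\#,\qquad(\Xi-I)^2\le C(H^2)^\# .
\]
For $\xi\in\R^d$ let $u=c^\top\xi$, so that $J[\xi]=\gamma^\#[u]$ and $\Delta u=-c^\top b\xi-b^\#u+Z^\top\xi$. By \eqref{gam},
\[
\E_k\big(|\Delta u|^2+(H^2)^\#[u]\big)\le CK^{-1}(\gamma+J)[\xi].
\]
We also have
\begin{align*}
\Gamma_+[\xi]&=\Xi[u+\Delta u]\le|u|^2-H^\#[u]+2u\cdot\Delta u+C\big(|\Delta u|^2+(H^2)^\#[u]\big),\\
\Delta\Gamma\,\xi&=c_+\Xi\Delta u+c_+(\Xi-I)u-b\Gamma\xi-cb^\#u+Zu .
\end{align*}
Since $\E_kH+2b\ge\gamma$, it follows that $|\Delta\Gamma|\le C/K$ and
\begin{align}
\E_k\Delta\Gamma[\xi]&\le-2\xi^\top b\Gamma\xi-J[\xi]+CK^{-1}(\gamma+J)[\xi],\label{d1}\\
\E_k|\Delta\Gamma\,\xi|^2&\le CK^{-1}\big((\gamma+J)[\xi]+\gamma[\Gamma\xi]\big).\label{d2}
\end{align}

\smallskip\emph{Step 2: the probability of $\{\tau\le n\}$ is negligible.}
Put $R=A_+^{-1/2}\Gamma_+A_+^{-1/2}-\Gamma$, so that $|R|\le C/K$. Let $\xi$ be a unit eigenvector of $\Gamma$, with eigenvalue $x\in[0,1]$. Expanding $(I+H)^{-1/2}\xi$ gives
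\begin{gather*}
R[\xi]=\Delta\Gamma[\xi]-xH[\xi]+O(|\Delta\Gamma\,\xi|^2+|H\xi|^2),\\
|R\xi|\le C(|\Delta\Gamma\,\xi|+|H\xi|).
\end{gather*}
By \eqref{gam}--\eqref{d2},
\[
\E_kR[\xi]\le(C/K-x)(\gamma+J)[\xi],\qquad\E_k|R\xi|^2\le CK^{-1}(\gamma+J)[\xi].
\]
Expand $\tr(\Gamma+R)^p$ in an eigenbasis of $\Gamma$, for an integer $p\ge2$. A term containing $t\ge2$ entries of $R$ is bounded by
\[
x^{p-t}|R\xi|^2|R|^{t-2}\le x^{p-2}|R\xi|^2+|R|^p,
\]
where $\xi$ has the largest eigenvalue $x$ among the basis vectors in that term. Summing over the eigenbasis, we get
\[
\E_k\tr(\Gamma+R)^p-\tr\Gamma^p
\le\sum_\xi\Big(\frac{C_p}Kx^{p-2}-px^p\Big)(\gamma+J)[\xi]+\frac{C_p}{K^p}\le C_p'K^{-p/2}.
\]
In the original coordinates, the left side is the conditional mean increment of $\tr(A_k^{-1}\Gamma_k)^p$. This trace exceeds $K^{-p/4}$ at time $\tau$. Thus $\PP(\tau\le n)\le C_p'nK^{-p/4}$ for every $p$.

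\smallskip\emph{Step 3: admissibility of $\beta'/K$.}
Let $m=\lceil2/\delta\rceil$. For $1\le l\le m$ and $k\le\tau$, define bounded quadratic forms by
\[
\Theta^l_k[\xi]=\max_{\zeta\in\R^d}\big(l\,\Gamma_k[\xi+\zeta]-A_k[\zeta]\big),\qquad
G_k=A_k-\sum_{l=1}^m\Theta_k^l .
\]
Return to a fixed $k<\tau$ with $A=I$. The maximizer is $\zeta_l=l\Gamma w_l$, where $w_l=\xi+\zeta_l=(I-l\Gamma)^{-1}\xi$. Completing the square at time $k+1$ gives
\[
\Delta\Theta^l[\xi]=l\,\Delta\Gamma[w_l]-H[\zeta_l]+(A_+-l\Gamma_+)^{-1}\big[l\,\Delta\Gamma w_l-H\zeta_l\big].
\]
By polarization, $|\Delta\Theta^l\xi|\le C(|\Delta\Gamma w_l|+|H\zeta_l|)$. Introduce the nonnegative form
\[
U[\xi]=\gamma[\xi]+\sum_{l=1}^m\big(J[w_l]+\gamma[\zeta_l]\big).
\]
Apply \eqref{d1} and \eqref{d2} to $w_l$. Using $\E_kH=\gamma-b$ and $b[\zeta_l]-2w_l^\top b\zeta_l=b[\xi]-b[w_l]\le b[\xi]$, we obtain
\[
\E_k\Delta\Theta^l[\xi]\le b[\xi]-J[w_l]-\gamma[\zeta_l]+CK^{-1}U[\xi].
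\]
Therefore $|\Delta G|\le C/K$ and
\begin{equation}\label{G}
\E_k\Delta G+(m+1)b\ge\tfrac12U,\qquad\E_k(\Delta G)^2\le CK^{-1}U .
\end{equation}

Next, $w_l=\sum_{t\ge0}l^t\Gamma^t\xi$, and an $m$-th difference in $l$ removes the terms with $t<m$. Thus, with $w_0=\xi$,
\[
\Big|\sum_{l=0}^m(-1)^l\binom mlw_l\Big|\le C|\Gamma|^m|\xi|\le Cn^{-1/2}|\xi|.
\]
Hence $J\le C(U+I/n)$. The definition of $\beta'$ now gives
\begin{equation}\label{bp}
\beta'\beta'^\top\le C\lambda\,cb^\#c^\top\le C\lambda J\le C\lambda(U+I/n).
\end{equation}

Transform $U$ back to the original coordinates, where \eqref{G} and \eqref{bp} remain valid. They also hold for $k\ge\tau$ if we stop $G$ and take $U=0$. Set
\[
A_k'=I+\frac\lambda{2m+2}\Big(G_{k\wedge\tau}+\frac knI\Big).
\]
Then $\frac12I\le A'_k\le2I$ and $|\Delta A_k'|\le1/K$. Since $\lambda\le1/K$, we have
\begin{align*}
\E_k\Delta A'_k+\tfrac12\lambda^2a_k&\ge\frac\lambda{4m+4}(U+I/n),\\
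K\big(K^{-2}\beta_k'\beta_k'^\top+\E_k(\Delta A_k')^2\big)&\le\frac{C\lambda}K(U+I/n).
\end{align*}
For large $n$ this is \eqref{adm} for $\beta'/K$, $\lambda^2$ and $A'$.
\end{proof}

Iterating over the degrees solves a linear equation.

\begin{lem}\label{linear}
Let $\m$ be a multi--index of length $r\in\{j-1,j\}$, and let $f$ be adapted and $\Al$--valued with $\tn f\le1$. There are adapted processes $c$ and $\beta$, with values in $\Al$ and $\Al^d$, such that
\[
c_0=0,\qquad\tn c\le K^{j+2}N^{\theta_r},\qquad\tn\beta\le K^{j+2}h,
\]
and, up to an error with negligible $L^2(\PP;\Al)$ norm,
\begin{equation}\label{lin}
\Delta c_k=\beta_k\cdot(\bar Y_{k+1}-s_k\xi)+h^2f_k(\xi)(\sigma_k\xi)^\m .
\end{equation}
\end{lem}

\begin{proof}
The equation is linear, and multiplication by a monomial preserves all the norms. By expanding $f$ in monomials we may therefore assume that $f_k$ is a scalar with $|f_k|\le1$.

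Put $g(y)=y^\m$ and $\beta_k^{r-1}=\frac hrf_k(\nabla g)(\sigma_k\xi)$. By Euler's identity, $\beta_k^{r-1}\cdot s_k\xi$ is the last term of \eqref{lin}. Each component of $\beta_k^{r-1}$ is $h\sigma_k^{\otimes(r-1)}$ applied to a bounded tensor. Hence $|\beta_k^{r-1}|\le C|s_k|$ and $\beta_k^{r-1}(\beta_k^{r-1})^\top\le Ca_k$. Let
\[
\lambda=K^{-1}N^{-2\theta_r},\qquad\lambda_i=\lambda^{2^{r-1-i}}.
\]
Then $\sqrt\lambda K^{-1}\beta^{r-1}$ is $\lambda$--admissible, with $A=I$.

Apply Lemma \ref{step} successively to $\sqrt\lambda K^{i-r}\beta^i$, with parameter $\lambda_i$, for $i=r-1,\dots,\rho+1$. After undoing the normalization we obtain $c^i$ and $\beta^{i-1}$ such that, outside an event of negligible probability,
\[
\Delta c^i_k=\beta^i_k\cdot\bar Y_{k+1}-\beta^{i-1}_k\cdot s_k\xi\qquad(\rho<i<r).
\]
They satisfy $|c^i_k|\le K^{r+1}\lambda^{-1/2}$, and $\sqrt\lambda K^{i-r}|\beta_k^i|\le\sqrt{\lambda_i}\,|s_k|$ for $\rho\le i<r$.

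Since $\lambda_\rho\le1/(KN)$, the martingale $\sqrt\lambda K^{\rho-r}\sum_{l<k}\beta_l^\rho\cdot\bar Y_{l+1}$ has increments bounded by $C/\sqrt n$. By Azuma's inequality its norm reaches $K/2$ only with negligible probability. Let $c^\rho_k$ be $\sum_{l<k}\beta_l^\rho\cdot\bar Y_{l+1}$, stopped when this happens.

The sums $c=\sum_{i=\rho}^{r-1}c^i$ and $\beta=\sum_{i=\rho}^{r-1}\beta^i$ obey the stated bounds. They satisfy \eqref{lin} exactly outside an event of negligible probability, and on that event the error is bounded by a fixed power of $n$.
\end{proof}

\begin{lem}\label{corr}
Put $\chi(h)=K^{j+3}h^{j-2}N^\theta=K^{j+3}(nh^q)^\theta$. If $\chi(h)\le1/2$, there is an adapted $\Al$--valued process $c$ with $c_0=1$, $\tn{c-1}\le2\chi(h)$ and negligible defect $\mathcal D_h(c)$.
\end{lem}

\begin{proof}
The functions
\[
u(y)=\psi_{\mu'}(y)/\psi_\mu(y)-1,\qquad v(y)=\nabla\log\psi_\mu(y)-y
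\]
are analytic near $0$ and vanish there to orders at least $j$ and $j-1$. Write $u=\sum_{|\m|=j}y^\m u_\m$ and $v=\sum_{|\m|=j-1}y^\m v_\m$ with $u_\m,v_\m$ analytic. Since $h\le1/K$, the processes $u_\m(s_k\xi)$ and $v_\m(s_k\xi)$ have bounded norm $\tn\cdot$. Define
\[
\Psi_k(c,\beta)=c_ku(s_k\xi)-\beta_k\cdot v(s_k\xi),\qquad
\mathcal N(c,\beta)=\tn c+N^\theta h^{-1}\tn\beta .
\]
Given $(c,\beta)$, apply Lemma \ref{linear} to each of the finitely many terms of $\Psi(c,\beta)$. We obtain $(c',\beta')$ with $c_0'=0$ and
\[
\Delta c'_k=\beta'_k\cdot(\bar Y_{k+1}-s_k\xi)+\Psi_k(c,\beta),
\]
up to an error whose $L^2$ norm is a negligible multiple of $\mathcal N(c,\beta)$. As $\theta_{j-1}=2\theta$ and $N\ge1$,
\[
\mathcal N(c',\beta')\le CK^{j+2}\big(h^{j-2}N^\theta\tn c+h^{j-3}N^{2\theta}\tn\beta\big)\le\chi(h)\,\mathcal N(c,\beta).
\]
Start from the pair $(1,0)$, iterate, and add up all the pairs, including the first. The sum $(c,\beta)$ satisfies $c_0=1$, $\mathcal N(c-1,\beta)\le2\chi(h)$ and
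\[
c_{k+1}=c_k+\beta_k\cdot(Y_{k+1}-s_k\xi)+\Psi_k(c,\beta)+e_k ,
\]
where $e_k$ is negligible in $L^2(\PP;\Al)$. The replacement of $\bar Y$ by $Y$ has been included in $e_k$. With $y=s_k\xi$ we have $h\sqrt n\,\xi\cdot\Delta S_k=y\cdot Y_{k+1}$ and
\[
\E_k\big((c_{k+1}-e_k)e^{y\cdot Y_{k+1}}\big)
=\psi_\mu(y)\big(c_k+\beta_k\cdot v(y)+\Psi_k(c,\beta)\big)=c_k\psi_{\mu'}(y).
\]
Finally $\|e^{y\cdot Y_{k+1}}\|_\Al\le e^{C|Y_{k+1}|}$ is bounded in $L^2$, so the defect is negligible.
\end{proof}

\section{Proof of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: the Gaussian scheme.} We show that
\begin{equation}\label{gauss}
|V-V_n^{\nu_g}|\le CKn^{-1/2}.
\end{equation}
Let $P\in\mathcal P_\D$ and $S_k=B_{k/n}$. The Burkholder--Davis--Gundy inequality with a high moment, summed over the grid intervals, gives
\begin{equation}\label{interp}
E_P\|B-\W(S)\|^2\le CK^2/n.
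\end{equation}
Let $\omega_k$ be the path of $B$ on the $k$-th grid interval. Fix $\sigma_0\in\sqrt\D$, and for $k\ge1$ define $\sigma_k\in\sqrt\D$ by
\[
\sigma_k^2=n\big(\langle B\rangle_{k/n}-\langle B\rangle_{(k-1)/n}\big).
\]
The right side lies in $\D$ by convexity, and $\|\W(Q)-\langle B\rangle\|\le C/n$. Take
\[
c_k(\xi)=\exp\big(\tfrac12h^2(\sigma_0^2-\sigma_k^2)[\xi]\big).
\]
The exponential martingales of $B$ show that $\mathcal D_h(c)=0$ for $\mu'=\nu_g$. For a small constant $h$ we have $\tn{c-1}\le\eta$. Since $c_n(0)=1$, Lemma \ref{couple}, together with \eqref{F}, (B) and \eqref{interp}, gives $V\le V_n^{\nu_g}+CKn^{-1/2}$.

Conversely, realize the Gaussian noise as the normalized increments of a Brownian motion $W$. For any control, $\int_0^t\sigma_{\lfloor ns\rfloor}dW_s$ has its law in $\mathcal P_\D$, agrees with $M$ on the grid, and has quadratic variation $\W(\langle M\rangle)$. By \eqref{interp}, its expected payoff is within $CKn^{-1/2}$ of that of $M$. This proves \eqref{gauss}, the case $j=\infty$, and Remark \ref{rem}.

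\smallskip\emph{Step 2: changing the noise.}
Let $j<\infty$ and take the setting of Section \ref{sec4}. Lemma \ref{couple} estimates an expectation with the weight $c_n(0)$. We remove this weight by combining several values of $h$.

Define $h_0$ by $\chi(h_0)=\eta/12$. Since $q\theta>1$,
\[
K^{-j-4}n^{-1/q}\le h_0\le n^{-1/q}.
\]
In particular $h_0\in[n^{-1/2},1/K]$ if $\delta$ is small. Let $h_l=2^{-l}h_0$, and let $L$ be the last index with $h_L\ge n^{-1/2}$. Then $\chi(h_l)\le2^{-l}\chi(h_0)$. For $0\le l\le L$, Lemma \ref{corr} provides $c^l$ with $\tn{c^l-1}\le2^{-l}\eta/6$ and with $\mathcal D_{h_l}(c^l)$ negligible. Set $\hat c^0=c^0$ and
\[
\hat c^l(\xi)=(2^{l+1}-1)c^l(\xi)-(2^{l+1}-2)c^{l-1}(\xi/2),\qquad1\le l\le L .
\]
The substitution $\xi\mapsto\xi/2$ is a contraction of $\Al$ and turns $h_{l-1}$ into $h_l$ in the defect. Also $2^L\le\sqrt n$. Hence $\hat c^l_0=1$, $\tn{\hat c^l-1}\le\eta$, and $\mathcal D_{h_l}(\hat c^l)$ is negligible. By Lemma \ref{couple},
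\[
\E\big(\hat c_n^l(0)\Phi\big)\le V_n^{\mu'}+\frac{C2^lK}{h_0\sqrt n}.
\]
Multiply by $2^{-l-1}$ and sum over $l$. The left side telescopes to $(1-2^{-L-1})\E(c_n^L(0)\Phi)$. Moreover $|c_n^L(0)-1|\le2^{-L}\le2/(h_0\sqrt n)$ and $\E|\Phi|\le C$. Therefore
\[
\E\Phi\le V_n^{\mu'}+\frac{C(L+1)K}{h_0\sqrt n}\le V_n^{\mu'}+CK^{j+6}n^{-\alpha}.
\]
Take the supremum over controls, and then exchange $\mu$ and $\mu'$. This gives $|V_n^\nu-V_n^{\nu_g}|\le CK^{j+6}n^{-\alpha}$. In view of \eqref{gauss}, the theorem follows for large $n$ once $(j+6)\delta\le\epsilon$. The remaining values of $n$ are covered by (B).
\end{proof}

For Theorem \ref{thm2} we build a martingale whose last coordinate records a sequence of polynomials determined by the first coordinate. A discrete martingale that stays near its typical paths has to announce such polynomials as well. The mismatch of the $j$-th moment then gives them a drift which is incompatible with their size.

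\begin{proof}[Proof of Theorem \ref{thm2}]
Use \eqref{par} with $\rho=1$ in part i and $\rho=0$ in part ii. Superscripts on points of $\R^d$ denote coordinates, and $e_1,\dots,e_d$ is the standard basis.

\smallskip\emph{Step 1: the set $\D$.}
The polynomial $\kappa(e)=\int(e\cdot y)^j(\nu-\nu_g)(dy)$ is not zero. A simultaneous rotation of $\nu$, $\D$ and $F$ preserves both values, so we may assume $\kappa(e_1)\ne0$. Take
\begin{align*}
\D&=\{I+ze_de_d^\top:0\le z\le3\}&&(\rho=0),\\
\D&=\operatorname{conv}\{(e_1+ye_2)(e_1+ye_2)^\top+ze_de_d^\top:|y|\le y_0,\ 1\le z\le4\}&&(\rho=1).
\end{align*}
By continuity of the square root, we can fix $y_0>0$ so small that
\begin{equation}\label{kap}
|\sigma e_1|=1,\qquad\kappa(\sigma e_1)/\kappa(e_1)\ge1/2\qquad\text{for all }\sigma\in\sqrt\D .
\end{equation}
Define the heat polynomials by $\sum_iH_i(t,w)z^i=e^{zw-z^2t/2}$. Let $\mathcal H$ be the set of polynomials $H_j+\sum_{i<j}z_iH_i$ with $z_i\in\R$. These are space--time harmonic for Brownian motion, and have leading term $w^j/j!$. Hence, for $p\in\mathcal H$ and $|e|=1$,
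\begin{equation}\label{drift}
\int p(t+h^2,w+he\cdot y)\,\nu(dy)-p(t,w)=h^j\kappa(e)/j!.
\end{equation}

\smallskip\emph{Step 2: a continuous martingale.}
Put
\[
R=\lceil K^{j+2}n^{(j-2)/q}\rceil,\quad T_i=R^{2^{j-i}},\quad N=T_\rho=R^{1/\theta},\quad h=\lfloor n/N\rfloor^{-1/2}.
\]
For small $\delta$,
\begin{equation}\label{sizes}
n^{2\alpha}\le N\le CK^{(j+2)/\theta}n^{2\alpha}\le n,\qquad N\le nh^2\le2N,\qquad Rh^{j-2}\ge K^{j+2}.
\end{equation}
Let $W$ be a one dimensional Brownian motion. Define $p_k\in\mathcal H$ for $0\le k<N$ by $p_0=H_j$ and
\begin{equation}\label{reset}
p_k(t,w)=p_{k-1}(t,w)-\sum_{\rho<i<j,\ T_i\mid k}\partial_w^ip_{k-1}(k,W_k)\,H_i(t-k,w-W_k).
\end{equation}
Let $u_i(t)=\partial_w^ip_{\lfloor t\rfloor}(t,W_t)$ for $t<N$. The $i$-th term in \eqref{reset} resets $u_i$ to zero and leaves the other derivatives at $(k,W_k)$ unchanged. By It\^o's formula,
\[
u_j=1,\qquad u_i(t)=\int_{T_i\lfloor t/T_i\rfloor}^tu_{i+1}\,dW\quad(\rho\le i<j).
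\]
For $\rho=1$ we also have $u_0(t)=\int_0^tu_1\,dW$. Note that $T_{i+1}=\sqrt{T_i}$ and $T_j=R$. By downward induction and the Burkholder--Davis--Gundy inequality, the supremum of $|u_i|$ over each interval $[lT_i,(l+1)T_i)$ has $L^r$ norm at most $C_rT_i/R$, for every $r$. So, outside an event of negligible probability,
\begin{equation}\label{good}
\sup_{t<N}|u_i(t)|\le KT_i/R\qquad(\rho\le i\le j).
\end{equation}

We define a martingale $x$ on $[0,N]$ with covariance rate in $\D$. Its first coordinate is $W$. If $\rho=0$, let $x^2,\dots,x^{d-1}$ be independent Brownian motions and put $\Lambda=0$. If $\rho=1$, let $x^3=\dots=x^{d-1}=0$, put $\Lambda=KN/(y_0R)$, and let $x^2=\int y\,dW$, where $y$ is $u_1/\Lambda$ truncated to $[-y_0,y_0]$. In this case \eqref{good} implies $u_0=\Lambda x^2$.

It remains to define $x^d$. Suppose that \eqref{good} holds and $|W_{k+1}-W_k|\le K$ for all $k$. Then the coefficients $z_i$ of every $p_k$ are bounded by $n^{C_1}$, with $C_1=C_1(j)$. For every outcome, let $\tilde p_k\in\mathcal H$ be obtained by truncating these coefficients at $\pm n^{C_1}$ and rounding them to multiples of $n^{-C_1}$. If $C_1$ is large enough, then under the same two conditions
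\begin{equation}\label{round}
|\tilde p_k-p_k|(t,w)\le n^{-1}(1+|w-W_l|)^j\qquad(0\le k,l<N,\ 0\le t\le N).
\end{equation}
Encode $\tilde p_k$ by a word of fixed length $\ell=O(\log n)$ in the alphabet $\{1,2\}$, and divide $[k,k+1]$ into $\ell$ equal slots. Let $x^d$ be driven by an independent Brownian motion, with volatility in each slot equal to the corresponding letter. This is adapted, since $p_k$ is known at time $k$.

Divide each slot into $\lceil K\rceil$ equal pieces. The \emph{reading} of a path in the slot is $\sqrt\ell$ times the Euclidean norm of the vector of increments of its last coordinate over these pieces. Call an outcome \emph{good} if \eqref{good} holds, $|x_{k+1}-x_k|\le K$ for all $k$, and every reading is within $1/4$ of its letter. By Gaussian concentration, the outcome is good with probability tending to one. Let $\mathcal K$ be the set of paths of good outcomes.

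A uniform perturbation of size $2/K$ changes a reading by at most $4K^{-1}\sqrt{\ell\lceil K\rceil}<1/2$. Therefore
\begin{equation}\label{decode}
\text{good paths within $2/K$ on $[0,k]$ have the same }\tilde p_0,\dots,\tilde p_{k-1}.
\end{equation}
Put $f_k(t,z)=\tilde p_k(t,z^1)-\Lambda z^2$ for $z\in\R^d$. We have $p_k(t,w)=\sum_iu_i(k)H_i(t-k,w-W_k)$, and for $\rho=1$ the term $u_0(k)$ cancels $\Lambda x_k^2$ on good outcomes. By \eqref{reset}--\eqref{round}, for a good outcome and $k\le t\le\min(k+2,N)$,
\begin{align}
|f_k(t,z)|&\le C\frac{KN}R(1+|z-x_k|)^j,\label{f1}\\
|f_k-f_{k-1}|(t,z)&\le C\Big(\frac1n+\frac KR\sum_{\rho<i<j,\ T_i\mid k}T_i\Big)(1+|z-x_k|)^j\qquad(k\ge1).\label{f2}
\end{align}

\smallskip\emph{Step 3: discrete martingales avoid $\mathcal K$.}
For $\omega\in\Omega$ put $\hat\omega_t=h\sqrt n\,\omega_{t/(nh^2)}$, $0\le t\le N$. Take any control with noise $\nu$, and let $X$ be this rescaling of $\W(M)$. In each unit of time, $X$ makes $h^{-2}$ steps of the form $h\sigma Y$.

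Let $\mathcal E_k$ be the event that, on $[0,k]$, the path $X$ is at distance less than $1/K$ from some path in $\mathcal K$. These events decrease in $k$. By \eqref{decode}, on $\mathcal E_k$ the polynomials $f_0,\dots,f_{k-1}$ are well defined and locally constant functions of $X|_{[0,k]}$. Consider
\[
\Sigma=\sum_{k=1}^{N-1}1_{\mathcal E_k}\big(f_{k-1}(k+1,X_{k+1})-f_{k-1}(k,X_k)\big).
\]
Condition the $k$-th term on the noise up to time $k$. The second coordinate of $X$ is a martingale on the grid, so \eqref{kap} and \eqref{drift} give
\[
|\E\Sigma|\ge C^{-1}h^{j-2}N\,\PP(\mathcal E_N).
\]

If $\mathcal E_1$ fails, then $\Sigma=0$. Otherwise let $\tau$ be the last $k<N$ for which $\mathcal E_k$ occurs, and choose a good path $x$ within $1/K$ of $X$ on $[0,\tau]$. Then
\[
\Sigma=f_{\tau-1}(\tau+1,X_{\tau+1})-f_0(1,X_1)-\sum_{k=1}^{\tau-1}(f_k-f_{k-1})(k+1,X_{k+1}).
\]
For $k<\tau$ we have $|X_{k+1}-x_k|\le K+1$, and each $T_i$ divides at most $N/T_i$ of the indices in the sum. By \eqref{f1} and \eqref{f2},
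\[
|\Sigma|\le C\frac{KN}R\Big(K+\max_{k<N}|X_{k+1}-X_k|\Big)^j .
\]
By Burkholder's inequality, every moment of $X_{k+1}-X_k$ is bounded uniformly in $k$, $n$ and the control. Thus $\E|\Sigma|\le CK^{j+1}N/R$. With \eqref{sizes} this yields $\PP(\mathcal E_N)\le C/K$.

Define
\[
F^{(n)}(\omega)=\frac1{h\sqrt n}\Big(\frac1K-\operatorname{dist}(\hat\omega,\mathcal K)\Big)^+ .
\]
This payoff is $1$--Lipschitz and takes values in $[0,n^{-\alpha}]$. Continue $x$ to $[0,nh^2]$ with a constant covariance rate from $\D$, and undo the rescaling. This gives a law in $\mathcal P_\D$ under which $\hat B\in\mathcal K$ with probability tending to one. Writing $\err_n(F)=V(F)-V_n^\nu(F)$, we conclude that $\err_n(F^{(n)})\ge(2Kh\sqrt n)^{-1}$ for large $n$. If $\delta$ is small in terms of $\epsilon$ and $j$, then \eqref{sizes} gives
\begin{equation}\label{gap}
\err_n(F^{(n)})\ge n^{-\alpha-\epsilon/2}\qquad\text{for all large }n.
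\end{equation}

\smallskip\emph{Step 4: a single payoff.}
For integers $m_1,m_2,\dots$ to be chosen, put $n_l=2^lm_l$ and
\[
F_l(\omega)=2^{-l}F^{(m_l)}\big(2^{l/2}(\omega_{2^{-l}(1+\cdot)}-\omega_{2^{-l}})\big),\qquad
\bar F_l=\sum_{i=1}^lF_i .
\]
The $F_i$ depend on increments over non--overlapping dyadic intervals. If $2^l$ divides $n$, then (A) and concatenation of controls show that
\[
V_n^\nu(\bar F_l)=\sum_{i\le l}2^{-i}V^\nu_{n/2^i}(F^{(m_i)}).
\]
By Theorem \ref{thm1}, the corresponding identity holds for $V$. Hence
\[
\err_{n_l}(\bar F_l)=\err_{n_l}(\bar F_{l-1})+2^{-l}\err_{m_l}(F^{(m_l)}).
\]
We choose $m_l$ inductively, starting from $\bar F_0=0$ and $n_0=1$. If $\bar F_{l-1}$ already has the property claimed in the theorem, we are done. Otherwise $\err_n(\bar F_{l-1})=O(n^{-\alpha-\epsilon})$. By \eqref{gap} we can then take $m_l$ so large that
\[
\err_{n_l}(\bar F_l)\ge l\,n_l^{-\alpha-\epsilon},\qquad m_l^{-\alpha}\le n_{l-1}^{-\alpha-\epsilon}.
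\]
If the construction never stops, let $F=\sum_lF_l$. This payoff is bounded, and it is Lipschitz because $F_l$ has Lipschitz constant at most $2^{1-l/2}$. Since $|F-\bar F_l|\le n_l^{-\alpha-\epsilon}$, we get $\err_{n_l}(F)\ge(l-2)n_l^{-\alpha-\epsilon}$ for every $l$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALS} R. Alweiss, Y. P. Liu and M. Sawhney, \emph{Discrepancy minimization via a self-balancing walk}, Proc. 53rd ACM STOC (2021), 14--20.
\bibitem{DHP} L. Denis, M. Hu and S. Peng, \emph{Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths}, Potential Anal. 34 (2011), 139--161.
\bibitem{D} Y. Dolinsky, \emph{Numerical schemes for $G$--expectations}, Electron. J. Probab. 17 (2012), no. 98, 1--15.
\bibitem{DNS} Y. Dolinsky, M. Nutz and H. M. Soner, \emph{Weak approximation of $G$-expectations}, Stochastic Process. Appl. 122 (2012), 664--675.
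\bibitem{Fl} G. Flint, \emph{Wasserstein approximations of the L\'evy area random walk via polynomial perturbations of Gaussian distributions}, arXiv:1605.08996.
\bibitem{G} M. B. Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res. 56 (2008), 607--617.
\bibitem{HL} S. Huang and G. Liang, \emph{A monotone scheme for $G$-equations with application to the explicit convergence rate of robust central limit theorem}, arXiv:1904.07184.
\bibitem{JPR} E. R. Jakobsen, A. Picarelli and C. Reisinger, \emph{Improved order $1/4$ convergence for piecewise constant policy approximation of stochastic control problems}, Electron. Commun. Probab. 24 (2019).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131, and 34 (1976), 33--58.
\bibitem{K} N. V. Krylov, \emph{On Shige Peng's central limit theorem}, Stochastic Process. Appl. 130 (2020), 1426--1434.
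\bibitem{LT} M. Lauri\`ere and M. Talbi, \emph{Convergence rates for path-dependent mean field control: from discrete to continuous time}, arXiv:2612.27279.
\bibitem{P} S. Peng, \emph{Multi-dimensional $G$-Brownian motion and related stochastic calculus under $G$-expectation}, Stochastic Process. Appl. 118 (2008), 2223--2253.
\bibitem{Sa} A. I. Sakhanenko, \emph{A new way to obtain estimates in the invariance principle}, High Dimensional Probability II, Progr. Probab. 47, Birkh\"auser, 2000, 223--245.
\bibitem{So} Y. Song, \emph{A Berry--Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem}, arXiv:2610.15419.
\bibitem{T} X. Tan, \emph{Discrete-time probabilistic approximation of path-dependent stochastic control problems}, Ann. Appl. Probab. 24 (2014), 1803--1834.
\end{thebibliography}
\end{document}
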